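\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\spt{\operatorname{spt}}
\def\proofof#1{\begin{proof}[Proof of #1]}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\begin{document}

\title{Minimal clusters with disconnected chambers in normed spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension $N\geq 4$, the chambers of a minimal cluster for an anisotropic perimeter need not be connected. For all the norms close to the $\ell^1$ norm, which include smooth and uniformly convex ones, there is an open set of volumes for which every minimal cluster has a chamber with at least $N^N-N^2$ components. Hence, the connectedness question of Heppes has a negative answer in normed spaces.
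\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the connectedness of the single chambers of a minimal cluster. Such a cluster encloses and separates $k$ regions of given volumes with the least possible perimeter, and nothing in the problem requires these regions to be connected. Still, splitting a region looks like a waste of perimeter, and Heppes asked whether each chamber of a minimal cluster in $\R^N$ is connected, see~\cite[Problem~5]{SM}. Ruling out disconnected chambers was the main difficulty in the double and triple bubble theorems~\cite{HMRR,Wich}. Milman and Neeman~\cite{MN} gave a positive answer for $k\leq N$, and the case $k=N+1$ follows from the very recent solution of the multi-bubble conjecture, see~\cite{Wang}. For general $k$, as far as we know, the question is open.

The same question arises when the surface energy is given by a norm, as happens for crystals. Minimal clusters in this setting were studied by Morgan, French and Greenleaf~\cite{MFG}, see also~\cite{FPS,FGS}, and they are the local models for small clusters in Finsler manifolds. For the latter, the connectedness of the \emph{union} of the chambers has been investigated by Nardulli and Pratelli and by Felicetti, Ponciano and Pratelli. A Finsler manifold is said to be of fixed-norm type if its infinitesimal norms at all points coincide, up to linear maps preserving the volume.

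\begin{theorem}[\cite{NP,FPP}]\label{known}
Let $X$ be a compact $N$-dimensional Finsler manifold of class ${\rm C}^2$, and let $k\in\N$. There are $\bar\eps,\,K>0$ such that, for every minimal $k$-cluster with total volume $\eps<\bar\eps$, the union of the chambers has at most $k$ connected components, each with diameter at most $K\eps^{1/N}$. If $X$ is of fixed-norm type, then this union is connected.
\end{theorem}

Carazzato and Pratelli~\cite{CP} showed that the last assertion fails for general Finsler manifolds. Their example needs two different norms in two regions of the manifold. For a single norm, we are not aware of any minimal cluster known to have a disconnected chamber. Our main result shows that such clusters exist, and that they are stable under perturbations of both the norm and the volumes.

\begin{mainthm}[Minimal clusters with a disconnected chamber]\label{main}
For every $N\geq 4$ there exist $k\in\N$, $v\in(\R^+)^k$ and $\kappa>0$ with the following property. Let $\phi$ be a norm on $\R^N$ and $w\in(\R^+)^k$ be such that
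\begin{equation}\label{close}
(1-\kappa)|\nu|_1\leq \phi(\nu)\leq (1+\kappa)|\nu|_1\quad \forall\,\nu\in\R^N\,,\qquad (1-\kappa)v_i\leq w_i\leq v_i\quad\forall\, i\,.
\end{equation}
Then the first chamber of every $\phi$-minimal cluster with volume $w$ has at least $N^N-N^2$ connected components.
\end{mainthm}

The theorem applies to the $\ell^1$ norm $|\cdot|_1$ itself, to the $\ell^p$ norms with $p$ close to $1$, and to smooth, uniformly convex norms such as $\sum_j(\nu_j^2+\eps^2|\nu|^2)^{1/2}$ with $\eps$ small. Therefore, a positive answer to the question of Heppes in all dimensions cannot follow just from invariance under translations and dilations and from the ellipticity of the energy. Another consequence is that Theorem~\ref{known} has no counterpart for the single chambers.

\begin{maincor}[Small clusters in fixed-norm manifolds]\label{coro}
For every $N\geq 4$ there exist a smooth, compact, reversible $N$-dimensional Finsler manifold of fixed-norm type, $k\in\N$ and $v\in(\R^+)^k$ such that, for all small $\eps>0$, every minimal cluster with volume $\eps v$ has a chamber with at least $N^N-N^2$ connected components.
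\end{maincor}

Let us describe the example. Cubes are the isoperimetric sets for the $\ell^1$ perimeter and, as exploited in~\cite{CP}, they can be packed with no waste. In particular, any dissection of a cube into cubes is a minimal cluster. We build a dissection in which $m$ cubes have side $1$ and all the others are huge, and we merge the $m$ unit cubes into one chamber. This chamber would prefer to be a single cube, since then it would contribute $Nm^{(N-1)/N}$ to the perimeter instead of $Nm$. However, the sides of the huge cubes are chosen so that, in whatever way they are arranged, they leave $m$ holes far from each other. Stretching a cube of side $s$ by one unit costs about $s^{N-3}$, so for $N\geq4$ the holes cannot be closed. A hole which is not used by the small chamber must be filled by protrusions of its neighbours, at the price $N-1$. Thus the actual price of using a hole is only $1$, and for $m=N^N-N^2$ it is convenient to use all of them. The number $k$ that we obtain is very large. The argument does not cover the dimensions $2$ and $3$, nor the Euclidean norm, and we make no claim in these cases.

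The paper is organized as follows. In Subsections~\ref{secdef} and~\ref{secl1} we fix the notation and recall the facts that we need. Section~\ref{seccubes}, which is purely combinatorial, contains the construction of the dissection. In Section~\ref{secalmost} we describe the almost minimal clusters for the $\ell^1$ perimeter, and in Section~\ref{secproof} we deduce Theorem~\ref{main} and Corollary~\ref{coro}.

\subsection{Basic definitions for anisotropic clusters\label{secdef}}

We refer to~\cite{Maggi} for sets of finite perimeter, and we ignore null sets. Given a norm $\phi$, a set $E\subseteq\R^N$ of finite perimeter and an open set $R$, we write
\[
P_\phi(E;R)=\int_{R\cap\partial^*E}\phi(\nu_E)\,d\H^{N-1}\,,\qquad P_\phi(E)=P_\phi(E;\R^N)\,.
\]
A \emph{$k$-cluster} is a family $\E=(E_1,\dots,E_k)$ of disjoint sets of finite volume and perimeter, called \emph{chambers}. Its volume is the vector $(|E_1|,\dots,|E_k|)$ and, calling $E_0$ the union of the chambers, its perimeter is
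\[
P_\phi(\E)=\frac12\sum_{i=0}^kP_\phi(E_i)\,.
\]
This is the integral of $\phi(\nu)$ over all the interfaces, including those with the exterior $\R^N\setminus E_0$, each counted once. A cluster is \emph{$\phi$-minimal} if it minimizes $P_\phi$ among the clusters with the same volume. The existence of minimal clusters is standard, and it will also come out of the proof of Corollary~\ref{coro}.

By connected components of a chamber $E$ we mean those of the closed set $\spt E$, made by the points all of whose neighbourhoods meet $E$ in positive volume. Hence, pieces which merely touch are not counted as different components.

Cubes and boxes always have their faces parallel to the coordinate hyperplanes. They are \emph{integer} if their vertices are in $\Z^N$, and a \emph{cell} is an integer cube of side $1$. Distances are measured with the $\ell^\infty$ norm. Finally, we set $\theta=(N-1)/N$.

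\subsection{The $\ell^1$ perimeter\label{secl1}}

When $\phi=|\cdot|_1$ we simply write $P$. We call \emph{$j$-line} a line parallel to ${\rm e}_j$, and we measure sets of $j$-lines by identifying them with subsets of ${\rm e}_j^\perp$. If $E$ has finite volume and perimeter, then almost every $j$-line $\ell$ meets $E$ in a finite number $n_j(E,\ell)$ of intervals, and (see~\cite[Section~3.11]{AFP})
\begin{equation}\label{slice}
\frac{P(E)}2=\sum_{j=1}^N\int n_j(E,\ell)\,d\ell\,.
\end{equation}
Let $\pi_jE$ be the set of the $j$-lines which meet $E$ in positive length. The Loomis--Whitney inequality~\cite{LW} states that $|E|^{N-1}\leq\prod_j|\pi_jE|$, so that
\begin{equation}\label{LW}
N|E|^\theta\leq\sum_{j=1}^N|\pi_jE|\leq\frac{P(E)}2\,.
\end{equation}
Therefore the \emph{deficit} $D(E)=P(E)/2-N|E|^\theta$ is non-negative, and it vanishes on cubes. We will use the following case of the quantitative Wulff inequality of Figalli, Maggi and Pratelli.

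\begin{theorem}[\cite{FMP}, Theorem~1.1]\label{thmFMP}
For every set $E\subseteq\R^N$ of finite perimeter with $|E|=s^N$ there is a cube $Q$ of side $s$ such that $|E\Delta Q|\leq C(N)\,s^{\frac{N+1}2}\sqrt{D(E)}$.
\end{theorem}

\section{Large cubes which are forced to leave small holes\label{seccubes}}

In this section we choose the sides of the cubes. Given cubes $Q_0,Q_1,\dots,Q_n$, we call \emph{defect} the function
\[
f=\sum_{i=1}^n\chi_{Q_i}-\chi_{Q_0}\,.
\]
Its positive part $f^+$ records where the cubes $Q_1,\dots,Q_n$ overlap or leave $Q_0$, and its negative part $f^-$ records the uncovered portion of $Q_0$. Norms of functions are $L^1$ norms. The goal of the section is the following result.

\begin{prop}\label{propcubes}
Let $N\geq4$, $m\in\N$ and $0<\eta<1$. There is a constant $C$ such that, for every sufficiently large integer $\lambda$, setting $M=\lfloor\lambda^{1-\eta}\rfloor$, one can find integers $n$ and $s_0,s_1,\dots,s_n$ with
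\begin{equation}\label{sizes}
n\leq C\lambda^{N\eta}\,,\qquad 2M\leq s_i\leq C\lambda\,,
\end{equation}
for which the following holds.
\begin{enumerate}[(i)]
\item A cube of side $s_0$ can be tiled by $n$ cubes of sides $s_1,\dots,s_n$ together with $m$ unit cubes.
\item Let $Q_0,\dots,Q_n$ be any integer cubes of sides $s_0,\dots,s_n$ whose defect satisfies $\|f\|\leq M^{N-1}/C$. Then there are $m$ cells, not contained in any of $Q_1,\dots,Q_n$, such that the open cubes of side $M$ concentric with them are pairwise disjoint and contained in $Q_0$.
\end{enumerate}
\end{prop}

The existence of $m$ uncovered cells is clear by comparing the volumes. The point of~(ii) is that they can never be gathered together. We first show how to tile with large cubes, then we prove two rigidity properties, and finally we give the proof of the proposition.

\subsection{Tilings with large cubes}

The first part of the next lemma is a quantitative variant of the classical fact that large boxes can be tiled by cubes of coprime sides, see~\cite{KS}. The second part uses the cyclic arrangement known from the tilings by notched cubes and by cubes of two sizes, see~\cite{Stein,Kol}.

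\begin{lemma}\label{tiling}
Let $0<\gamma<1$, and let $t$ be sufficiently large depending on $N$ and $\gamma$. Every integer box $B$ with all sides at least $t$ can be tiled by integer cubes with sides at least $t^{1-\gamma}$. The same is true for $B\setminus B'$, if $B'\subseteq B$ is an integer box at distance at least $t$ from $\partial B$.
\end{lemma}
\begin{proof}
Fix an integer $r>N/\gamma$ and distinct primes $p_1,\dots,p_r$. Let $y=(t/r)^{1/r}$, let $q_i$ be the largest power of $p_i$ not exceeding $y$, and set $q=q_1\cdots q_r$ and $u_i=q/q_i$. Then $ct\leq q\leq t/r$, with $c>0$ independent of $t$. Given an integer $L\geq t$, choose $0\leq b_i<q_i$ with $b_iu_i\equiv L \pmod{q_i}$. The number $L-\sum_ib_iu_i$ is a non-negative multiple of $q=q_1u_1$, so $L$ is a sum of terms taken among $u_1,\dots,u_r$. Cutting each side of $B$ in this way, we divide $B$ into boxes with sides $u_{i_1},\dots,u_{i_N}$. Each of them is tiled by cubes whose side is
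\[
\gcd(u_{i_1},\dots,u_{i_N})\geq q/y^N\geq c\,t^{1-N/r}\geq t^{1-\gamma}\,.
\]

Let now $B'=\prod_j[\alpha_j,\beta_j]$. For $\sigma\in\{\pm1\}^N$ put $\sigma_0=-\sigma_N$, let $c_j(\sigma)$ be $\alpha_j$ if $\sigma_{j-1}=1$ and $\beta_j$ otherwise, and consider the orthant
\[
O_\sigma=\big\{x:\ \sigma_j\big(x_j-c_j(\sigma)\big)>0\ \text{ for all } 1\leq j\leq N\big\}\,.
\]
A point $x$ with non-integer coordinates belongs to $O_\sigma$ if and only if, for every $j$,
\[
\sigma_j=1\ \text{ if } x_j>\beta_j\,,\qquad \sigma_j=-1\ \text{ if } x_j<\alpha_j\,,\qquad \sigma_j=\sigma_{j-1}\ \text{ if }\alpha_j<x_j<\beta_j\,.
\]
This cyclic system has no solution if $x\in B'$, because $\sigma_0=-\sigma_N$. If $x\notin B'$, one sign is prescribed and it determines all the others, so there is exactly one solution. Hence $B\setminus B'$ is tiled by the $2^N$ integer boxes $B\cap O_\sigma$, whose sides are at least $t$, and the first part applies to each of them.
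\end{proof}

\subsection{Two geometrical results}

We start by showing that, if the sides of the cubes lie in a lattice and the defect is small, then the vertices are close to the lattice.

\begin{lemma}\label{rounding}
Let $Q_0=[0,s_0]^N$ and $Q_1,\dots,Q_n$ be cubes whose sides are multiples of $b>0$, and let $f$ be their defect. Let $s$ be the side of one of the cubes $Q_i$, $i\geq1$, and assume that $\|f^-\|\leq bs^{N-1}/4$. Then all the coordinates of the vertices of $Q_i$ have distance at most $4\|f^+\|/s^{N-1}$ from $b\Z$.
\end{lemma}
\begin{proof}
Set $\delta=2\|f^+\|/s^{N-1}$. We can assume that $\delta<b/2$, since otherwise there is nothing to prove. Fix $j$. The $j$-lines crossing $Q_i$ have measure $s^{N-1}$, so by Chebyshev's inequality one of them, say $\ell$, satisfies $\int_\ell f^+\leq\delta$ and $\int_\ell f^-<b/2$. Since $\int_\ell f$ is a multiple of $b$, it vanishes, and then also $\int_\ell f^-\leq\delta$.

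Identify $\ell$ with $\R$ and write $\ell\cap Q_i=[a,a+s]$. As $\delta<s$, we cannot have $f\geq1$ on the whole of this interval. Thus $\ell$ meets $Q_0$, we have $a<s_0$, and no other cube $Q_l$, $l\geq1$, contains $[a,a+s]$. If $a\leq0$, then $|a|\leq\delta$ and we are done. Otherwise, consider the intervals $\ell\cap Q_l$, $l\geq1$, which start before $a$. Let $S\in b\Z$ be their total length, and let $S'$ be the total length of their parts to the right of $a$. These parts are contained in $[a,a+s]$, so $S'\leq\int_\ell f^+\leq\delta$. Moreover, $S-S'-a=\int_{-\infty}^af$ lies in $[-\delta,\delta]$. Therefore $|a-S|\leq2\delta$.
\end{proof}

The second result says that a small hole among large cubes is a box. We call two cells \emph{adjacent} if they share a face, and components of a set of cells refer to this relation.

\begin{lemma}\label{boxes}
Suppose that a family of integer cubes with disjoint interiors and sides at least $2A+2$ covers all the cells of $\R^N$ except $A$. Then every component of the set of the uncovered cells is a box.
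\end{lemma}
\begin{proof}
We claim that, if three cells of a two-dimensional $2\times2$ block are uncovered, then so is the fourth. Otherwise, label by $\Z^2$ the two-dimensional layer of cells containing the block, in such a way that $(-1,0)$, $(-1,-1)$ and $(0,-1)$ are uncovered and $(0,0)$ is covered. Moving left and up from $(-1,0)$, and right and down from $(0,-1)$, until the first covered cell, we find altogether five covered cells
\[
(0,0)\,,\quad(-p,0)\,,\quad(-1,q)\,,\quad(p',-1)\,,\quad(0,-q')\,,\qquad p,q'\geq2\,,\quad p',q\geq1\,,
\]
all in the window $[-A-1,A]^2$. The rectangle spanned by any two of them contains $(-1,0)$ or $(0,-1)$, so they belong to five different cubes. But a cube of side at least $2A+2$ which meets the window contains one of its four corner cells. This contradiction proves the claim.

Let now $B$ be a maximal box contained in a component. If an uncovered cell outside $B$ is adjacent to $B$, then repeated use of the claim shows that the whole layer of cells along that face of $B$ is uncovered, against the maximality. Hence $B$ is the whole component.
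\end{proof}

\subsection{The proof of Proposition~\ref{propcubes}}

We use three kinds of cubes. The \emph{frame} leaves room for $m$ cavities, the \emph{keys} force these cavities to be separate cubes, and the \emph{fillers} complete each cavity except for one cell.

\proofof{Proposition~\ref{propcubes}}
We divide the proof into five steps.

\step{I}{The construction.}
Choose integers $a_1>a_2>\dots>a_m=1$ such that
\begin{equation}\label{super}
a_h^{N-1}>\sum_{l>h}a_l^N\qquad\forall\,1\leq h\leq m\,,
\end{equation}
and let $A=\sum_ha_h^N$. Fix a large integer $t$, cut a cube of side $m(2t+a_1)$ into $m$ equal slabs, and remove from the $h$-th slab an integer cube of side $a_h$ at distance at least $t$ from the boundary of the slab. By Lemma~\ref{tiling}, what remains can be tiled by integer cubes with sides at least $4(A+1)$. All this is independent of $\lambda$. Now dilate the picture by $\lambda$. We obtain a cube of side $s_0=\lambda m(2t+a_1)$, tiled by $m$ cavities of sides $a_h\lambda$ and by other cubes, which form the frame.

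Set $\gamma=\eta/(2m+2)$ and $\tau_h=\lfloor\lambda^{1-2h\gamma}\rfloor$ for $1\leq h\leq m+1$, so that $\tau_{m+1}=M$. In a corner of the $h$-th cavity we put the \emph{$h$-th key}, a cube of side $a_h\lambda-\tau_h$. The rest of the cavity is tiled by $N$ integer boxes with sides at least $\tau_h$. From one of them we remove a cell at distance at least $\tau_h/3$ from its boundary. By Lemma~\ref{tiling}, for large $\lambda$ we can tile what is left with integer cubes of sides at least
\[
(\tau_h/3)^{1-\gamma}\geq2\tau_{h+1}\,,
\]
which we call \emph{fillers of order $h$}. Let $s_1,\dots,s_n$ be the sides of all the cubes of the frame, the keys and the fillers. Then~(i) holds, and so does~(\ref{sizes}), because $n\leq(s_0/M)^N$.

In the remaining steps we prove~(ii). We take integer cubes $Q_0=[0,s_0]^N,Q_1,\dots,Q_n$ with these sides and with $\|f\|\leq M^{N-1}/A$, and we keep for them the names introduced above.

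\step{II}{The frame leaves $A$ cubes of the grid $\lambda\Z^N$, whose components are boxes.}
Let $g$ be the defect of $Q_0$ and of the frame alone. Then $g\leq f$ and $\int g=-A\lambda^N$, so
\[
\|g^+\|\leq M^{N-1}\,,\qquad\|g^-\|\leq(A+1)\lambda^N\,.
\]
The sides of the frame are multiples of $\lambda$, not smaller than $4(A+1)\lambda$. By Lemma~\ref{rounding} with $b=\lambda$, the vertices of the frame have distance less than $1$ from $\lambda\Z^N$. Being integer, they belong to $\lambda\Z^N$. Since $\|g^+\|<\lambda^N$, it follows that $g^+=0$. So the cubes of the frame are contained in $Q_0$, they do not overlap, and they leave exactly $A$ cubes of the grid. We tile $\R^N\setminus Q_0$ with translates of $Q_0$ and apply Lemma~\ref{boxes} at scale $\lambda$. The components of the region left by the frame are then boxes, at most $A$ in number, which we call \emph{rooms}.

\step{III}{Each key and each filler is contained in a room.}
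Let $Q$ be such a cube, and let $s\geq2M$ be its side. On the part of $Q$ outside the rooms we have $f\geq1$, so this part has volume at most $\|f\|\leq|Q|/2$. Hence $|Q\cap V|\geq s^N/(2A)$ for some room $V$. If $Q$ is not contained in $V$, then it sticks out through a face of $V$. Thus it contains a layer of at least $|Q\cap V|/s$ cells adjacent to that face, and these cells belong to no room. This gives $\|f\|\geq s^{N-1}/(2A)>M^{N-1}/A$, which is impossible.

As a consequence, the cubes contained in a room $V$ have total volume at most $|V|+\|f\|$.

\step{IV}{There are $m$ rooms, and each has an uncovered cell.}
We show by induction that the $h$-th key lies in a room $V_h$ which is a cube of side $a_h\lambda$. The rooms $V_l$ with $l<h$ are filled by their keys up to a volume $o(\lambda^N)$, so the $h$-th key lies in a different room. The sides of this room are multiples of $\lambda$ larger than $(a_h-1)\lambda$. By~(\ref{super}), its volume is at most
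\[
\lambda^N\sum_{l\geq h}a_l^N<\lambda^N(a_h+1)a_h^{N-1}\,,
\]
so all its sides equal $a_h\lambda$. By the definition of $A$, there are no rooms other than $V_1,\dots,V_m$.

A filler of order $h$ cannot lie in $V_l$ with $l>h$. Indeed, its side is $s\geq2\tau_l$, so it would overlap the $l$-th key in a volume at least $(s-\tau_l)^N\geq M^N>\|f\|$. Hence all the fillers of order $1$ lie in $V_1$. Together with the first key they have volume $|V_1|-1$, so no further cube lies in $V_1$. Then all the fillers of order $2$ lie in $V_2$, and so on. In conclusion, the cubes in $V_h$ have total volume $|V_h|-1$, and some cell of $V_h$ is uncovered.

\step{V}{The uncovered cell can be taken far from $\partial V_h$.}
Fix a face of $V_h$, and consider the rows of cells of $V_h$ orthogonal to it, numbering the cells from that face. Suppose that a cube $Q\subseteq V_h$ has distance $d$ from the face, with $1\leq d<M$. In each row crossing $Q$, the first cell is either uncovered, or belongs to a cube of side at least $2M$, which must overlap $Q$ in that row. In both cases $f\neq0$ on some cell of the row. Then $\|f\|\geq(2M)^{N-1}$, which is impossible.

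Therefore, a cube which contains one of the first $M$ cells of a row contains all of them. So, if an uncovered cell is among the first $M$ of its row, we can replace it with the $M$-th, which is uncovered as well. Doing this in each coordinate direction, we find an uncovered cell of $V_h$ at distance at least $M-1$ from $\partial V_h$. These $m$ cells are as required in~(ii).
\end{proof}

\section{Almost minimal clusters for the $\ell^1$ perimeter\label{secalmost}}

From now on we fix $N\geq4$ and
\[
m=N^N-N^2\,,\qquad\eta=\frac1{4N^2}\,,
\]
and we let $M,\,n,\,s_0,\dots,s_n$ be given by Proposition~\ref{propcubes}. They depend on $\lambda$, and all the limits and the symbols $o(\cdot)$ refer to $\lambda\to\infty$ along some sequence. The letter $C$ denotes constants depending only on $N$. We consider clusters $\E=(F,E_1,\dots,E_n)$, with union $E_0$, and we set
\[
v=(m,s_1^N,\dots,s_n^N)\,,\qquad J=Nm+N\sum_{i=0}^ns_i^{N-1}\,.
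\]
The tiling in Proposition~\ref{propcubes}~(i), with $F$ equal to the union of the $m$ unit cubes, is a cluster with volume $v$ and perimeter at most $J$. We will prove that in any cluster which does almost as well the small chamber is close to $m$ distant cells.

\begin{prop}\label{propalmost}
Let $\E=\E(\lambda)$ be clusters with volume $v$ and $P(\E)\leq J+o(1)$. Then, after a translation of $\E$, there are integer cubes $Q_0,\dots,Q_n$ of sides $s_0,\dots,s_n$, and cells $U_1,\dots,U_m$ at mutual distance at least $M-1$, such that
\begin{equation}\label{thesis}
\sum_{i=0}^n|E_i\Delta Q_i|=o(M^{N-1})\,,\qquad\big|F\Delta(U_1\cup\dots\cup U_m)\big|=o(1)\,.
\end{equation}
\end{prop}

The first estimate is far too rough to detect a hole of unit size. For this reason, before proving the proposition we need a finer control on the large chambers.

\subsection{A confinement result}

Given a cube $Q$, we denote by $Q^\tau$ the set of the points at distance at most $\tau$ from it. The next lemma is in the spirit of the strong stability theorem of Figalli and Zhang~\cite{FZ}, but it has a short direct proof.

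\begin{lemma}\label{confine}
For every $K>0$ and $0<\tau<1/2$ there are $\eps,\,K'>0$ such that the following holds for all sufficiently large $s$. If $|E|=s^N$, $D(E)\leq K$ and $|E\setminus Q|\leq\eps s^{N-1}$ for some cube $Q$, then $|E\setminus Q^\tau|\leq K'$.
\end{lemma}
\begin{proof}
We can treat each face of $Q$ separately. So we assume that $Q\subseteq\{x_1\leq0\}$, and we bound the volume of $E\cap\{x_1>\tau\}$. Let $\alpha(t)$ be the area of $E\cap\{x_1=t\}$, and set
\[
V(t)=\int_t^\infty\alpha\,,\qquad\bar\alpha(t)=\operatorname*{ess\,sup}_{(t,\infty)}\alpha\,,\qquad\beta=\frac{N-2}{N-1}\,.
\]
Notice that $\bar\alpha\geq\alpha$ almost everywhere. Let $E^-$ and $E^+$ be the parts of $E$ in $\{x_1<t\}$ and $\{x_1>t\}$. For almost every $t$ we have $P(E)=P(E^-)+P(E^+)-2\alpha(t)$. Applying~(\ref{LW}) to $E^-$, and in dimension $N-1$ to the sections of $E^+$, we get
\begin{gather*}
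\frac{P(E^-)}2\geq N\big(s^N-V(t)\big)^\theta\geq Ns^{N-1}-\frac{NV(t)}s\,,\\
\frac{P(E^+)}2\geq\sum_j|\pi_jE^+|\geq\bar\alpha(t)+(N-1)\int_t^\infty\alpha^\beta\,.
\end{gather*}
Therefore, for almost every $t$,
\begin{equation}\label{tail}
\bar\alpha(t)-\alpha(t)+\int_t^\infty\Big((N-1)\alpha^\beta-\frac{N\alpha}s\Big)\leq K\,.
\end{equation}
Since $V(0)\leq\eps s^{N-1}$, we can use~(\ref{tail}) at some $t_1\in(0,\tau/2)$ with $\alpha(t_1)\leq2\eps s^{N-1}/\tau$. If $\eps$ is small and $s$ is large, we find
\[
\bar\alpha(t_1)\leq K+2\eps s^{N-1}/\tau+N\eps s^{N-2}\leq(s/2)^{N-1}\,.
\]
Hence $\alpha/s\leq\alpha^\beta/2$ almost everywhere on $(t_1,\infty)$, and there the integrand in~(\ref{tail}) is at least $(N/2-1)\alpha^\beta\geq\alpha^\beta$. In particular $\int_{\tau/2}^\infty\alpha^\beta\leq K$, so we can use~(\ref{tail}) again at some $t_2\in(\tau/2,\tau)$ with $\alpha(t_2)\leq(2K/\tau)^{1/\beta}$. This gives $\bar\alpha(t_2)\leq K+(2K/\tau)^{1/\beta}$, and we conclude because $V(\tau)\leq K\bar\alpha(t_2)^{1-\beta}$.
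\end{proof}

\subsection{The proof of Proposition~\ref{propalmost}}

\proofof{Proposition~\ref{propalmost}}
Since $|E_0|=s_0^N$, the assumption can be rewritten as
\begin{equation}\label{budget}
\frac{P(F)}2+\sum_{i=0}^nD(E_i)\leq Nm+o(1)\,.
\end{equation}
In particular, all the deficits are bounded by $K=Nm+1$.

\step{I}{The cubes and the holes.}
By Theorem~\ref{thmFMP} there are cubes $Q_i'$ of sides $s_i$ with $|E_i\Delta Q_i'|\leq C\lambda^{(N+1)/2}$. After a translation, $Q_0'=[0,s_0]^N$. Since $\sum_{i\geq1}\chi_{E_i}-\chi_{E_0}=-\chi_F$, the defect of these cubes has norm at most
\[
\omega=m+\sum_{i=0}^n|E_i\Delta Q_i'|\leq C\lambda^{\frac{N+1}2+N\eta}\,.
\]
Here we use that $N\geq4$: we have $4N\eta=1/N<(N-3)/2$, and therefore
\begin{equation}\label{expo}
\lambda^{\frac{N+1}2+3N\eta}=o(M^{N-1})\,.
\end{equation}
So Lemma~\ref{rounding} applies with $b=1$. Each $Q_i'$ becomes an integer cube $Q_i$ after a translation of size at most $4\omega/M^{N-1}$, with $Q_0=Q_0'$. By~(\ref{sizes}) and~(\ref{expo}),
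\[
m+\sum_{i=0}^n|E_i\Delta Q_i|\leq\omega+Cn\lambda^{N-1}\frac\omega{M^{N-1}}\leq C\lambda^{\frac{N+1}2+3N\eta}=o(M^{N-1})\,.
\]
This is the first estimate in~(\ref{thesis}), and it also bounds the defect of the cubes $Q_i$. We let $U_1,\dots,U_m$ be the cells given by Proposition~\ref{propcubes}~(ii), and $U$ their union. Since $|F|=|U|=m$, it remains to prove that
\[
x:=|F\setminus U|=|U\setminus F|\to0\,.
\]

\step{II}{The choice of the windows.}
Fix $0<\tau<1/2$ and set $S_i=E_i\setminus Q_i^\tau$ for $1\leq i\leq n$. By Lemma~\ref{confine} we have $|S_i|\leq K'$, where $K'$ depends only on $N$ and $\tau$. For $\rho\leq M/2$, let $W_h(\rho)$ be the open cube of side $2\rho$ concentric with $U_h$, and let $W(\rho)\subseteq Q_0$ be the union of these disjoint cubes.

Call $Z=\R^N\setminus E_0$ the exterior, and $z(\rho)=|Z\cap W(\rho)|$. For almost every $\rho$ we have $z'(\rho)=\H^{N-1}(Z\cap\partial W(\rho))$ and
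\[
P\big(E_0\cup W(\rho)\big)+P\big(Z\cap W(\rho)\big)=P(E_0)+2z'(\rho)\,.
\]
The first term is at least $2N|E_0|^\theta$, hence
\begin{equation}\label{ext}
Nz(\rho)^\theta\leq\frac{P(Z\cap W(\rho))}2\leq D(E_0)+z'(\rho)\,.
\end{equation}
If $z(M/4)^\theta\geq K$, then~(\ref{ext}) gives $z'\geq(N-1)z^\theta$ on $(M/4,M/2)$, so $z(M/2)\geq(M/8)^N$. This is impossible, because $z(M/2)\leq|Q_0\setminus E_0|=o(M^{N-1})$. Thus $z(M/4)\leq C$.

The sets $F$, $Z\cap W(M/4)$ and $S_1,\dots,S_n$ have total volume at most $C+nK'$, and $n/M\to0$. By the coarea formula we can then fix a generic $\rho\in(M/8,M/4)$ such that, writing $W_h=W_h(\rho)$ and $W=W(\rho)$,
\begin{equation}\label{traces}
\H^{N-1}(F\cap\partial W)+\H^{N-1}(Z\cap\partial W)+\sum_{i=1}^n\H^{N-1}(S_i\cap\partial W)=o(1)\,.
\end{equation}

\step{III}{Distributing the perimeter among the windows.}
Let $1\leq i\leq n$. On a $j$-line $\ell$ crossing $Q_i^\tau$ we have $n_j(E_i,\ell)\geq n_j(E_i\cap Q_i^\tau,\ell)$. On any other $j$-line the sets $E_i$ and $S_i$ coincide, and the number of indices $h$ with $\ell\in\pi_j(E_i\cap W_h)$ is at most $n_j(E_i,\ell)$ plus the number of points of $\ell\cap S_i\cap\partial W$. Moreover, by~(\ref{LW}),
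\[
\frac{P(E_i\cap Q_i^\tau)}2\geq N\big(s_i^N-|S_i|\big)^\theta\geq Ns_i^{N-1}-\frac{NK'}M\,.
\]
Hence~(\ref{slice}) yields
\[
D(E_i)\geq\sum_{h=1}^m\sum_{j=1}^N\big|\pi_j(E_i\cap W_h)\setminus\pi_jQ_i^\tau\big|-\H^{N-1}(S_i\cap\partial W)-\frac{NK'}M\,.
\]
Set $x_0=|F\setminus W|$. Cutting $F$ along $\partial W$, and using~(\ref{LW}) and~(\ref{ext}), we also have
\begin{align*}
\frac{P(F)}2&\geq Nx_0^\theta+\sum_{h=1}^m\sum_{j=1}^N|\pi_j(F\cap W_h)|-\H^{N-1}(F\cap\partial W)\,,\\
D(E_0)&\geq\sum_{h=1}^m\sum_{j=1}^N|\pi_j(Z\cap W_h)|-\H^{N-1}(Z\cap\partial W)\,.
\end{align*}
We insert these estimates in~(\ref{budget}). By~(\ref{traces}), and since $n/M\to0$, we obtain
\begin{equation}\label{windows}
Nx_0^\theta+\sum_{h=1}^m\Gamma_h\leq Nm+o(1)\,,
\end{equation}
where
\[
\Gamma_h=\sum_{j=1}^N\bigg(|\pi_j(F\cap W_h)|+|\pi_j(Z\cap W_h)|+\sum_{i=1}^n\big|\pi_j(E_i\cap W_h)\setminus\pi_jQ_i^\tau\big|\bigg)\,.
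\]

\step{IV}{The price of a hole.}
Fix $h$, let $d=1-2\tau$, and let $U'$ be the open cube of side $d$ concentric with $U_h$. For $1\leq i\leq n$, the integer cubes $Q_i$ and $U_h$ do not overlap. So there is a direction $j(i)$ in which the coordinate intervals of $Q_i^\tau$ and of $U'$ are disjoint. In particular, if $j\neq j(i)$, then no $j$-line crossing $U'$ meets $Q_i^\tau$.

Consider a $j$-line crossing $U'$. If it meets in positive length $F\cap U'$, or $Z\cap U'$, or some $E_i\cap U'$ with $j(i)\neq j$, then it is counted in $\Gamma_h$. Otherwise its whole intersection with $U'$, which has length $d$, is contained in the set
\[
G_j=U'\cap\bigcup\nolimits_{i:\,j(i)=j}E_i\,.
\]
The lines of this last kind have measure at most $|G_j|/d$. The crucial point is that $G_1,\dots,G_N$ are disjoint subsets of $U_h\setminus F$. Therefore
\[
\Gamma_h\geq\sum_{j=1}^N\big|\pi_j\big((F\cap W_h)\cup U'\big)\big|-\frac{|U_h\setminus F|}d\,.
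\]
Calling $x_h=|(F\cap W_h)\setminus U_h|$, the set $(F\cap W_h)\cup U'$ has volume at least $d^N(1+x_h)$. By~(\ref{LW}) we conclude that
\begin{equation}\label{price}
\Gamma_h\geq d^{N-1}N(1+x_h)^\theta-\frac{|U_h\setminus F|}d\,.
\end{equation}

\step{V}{Conclusion.}
We claim that
\[
\mu:=\frac{N(1+m)^\theta-N}m>1\,.
\]
Indeed, write $1+m=N^N(1-\xi)$, where $\xi=(N^2-1)/N^N<1/(N+1)$. Then
\[
N(1+m)^\theta-(1+m)=(1+m)\big((1-\xi)^{-1/N}-1\big)\geq(1-\xi)\,\frac{N^2-1}N>N-1\,,
\]
which is the claim. By concavity, for all $0\leq y\leq m$ we have $Ny^\theta\geq N(1+y)^\theta-N\geq\mu y$. Since $x_0+x_1+\dots+x_m=x=\sum_h|U_h\setminus F|$ and $x\leq m$, from~(\ref{windows}) and~(\ref{price}) we get
\[
d^{N-1}(Nm+\mu x)-\frac xd\leq Nm+o(1)\,.
\]
The quantity $x$ does not depend on $\tau$. Letting first $\lambda\to\infty$ and then $\tau\to0$, we find $(\mu-1)\limsup x\leq0$. Hence $x\to0$, and the proof is complete.
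\end{proof}

\section{Proof of Theorem~\ref{main}\label{secproof}}

By Proposition~\ref{propalmost}, the small chamber of a minimal cluster essentially occupies $m$ distant cells. We still have to exclude that these are joined by thin tubes. To this aim we use the classical volume-fixing and infiltration arguments, see~\cite{Almgren} and~\cite[Chapters~29 and~30]{Maggi}. Since the number of chambers grows with $\lambda$, we need to keep track of the constants.

\proofof{Theorem~\ref{main}}
We show that, for $\lambda$ large enough, the claim holds with $k=n+1$, with the vector $v$ of Section~\ref{secalmost}, and with $\kappa=\lambda^{-3N}$. Suppose that this fails along a sequence $\lambda\to\infty$. For each such $\lambda$, take $\phi$ and $w$ satisfying~(\ref{close}), and a $\phi$-minimal cluster $\E=(F,E_1,\dots,E_n)$ with volume $w$ such that $\spt F$ has fewer than $m$ components. We set
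\[
\Lambda=\lambda^{N\eta}=\lambda^{\frac1{4N}}\,,\qquad r_0=\Lambda^{-5/2}\,,
\]
and we recall that $n\leq C\Lambda$.

\step{I}{The structure of $\E$.}
Notice that $\kappa J=o(1)$ and $\sum_i(\kappa v_i)^\theta=o(1)$. We get a competitor for $\E$ by dilating the tiling of Proposition~\ref{propcubes}~(i) by the factor $(1-\kappa)^{1/N}$, and adding a small cube to each chamber. By minimality and~(\ref{close}), it follows that
\begin{equation}\label{upper}
P(\E)\leq J+o(1)\,.
\end{equation}
Conversely, we can complete $\E$ to a cluster with volume $v$, by adding to each chamber the unoccupied part of a distant cube of volume at most $2\kappa v_i$. This adds $o(1)$ to the total volume and to the perimeter. We apply Proposition~\ref{propalmost} to the completed cluster, and we deduce that~(\ref{thesis}) holds for $\E$ as well.

By~(\ref{upper}), the deficits of $F,E_0,\dots,E_n$ have sum at most $Nm+o(1)$. For any set $E$ and any open box $R$ we have $2N|E|^\theta\leq P(E\cup R)\leq P(E)-P(E;R)+P(R)$, that is, $P(E;R)\leq2D(E)+P(R)$. Hence the interfaces of $\E$ have area at most $C\Lambda$ in any box with sides at most $2$. Their total area is at most $C\Lambda\lambda^{N-1}\leq C\Lambda M^N$.

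\step{II}{Restoring the volumes.}
Let $R$ be a cube of side at most $2r_0$, and let $u=|F\cap R|$. Let $\E'=(F',E_1',\dots,E_n')$ be obtained from $\E$ by giving $F\cap R$ to another chamber or to the exterior. We claim that
\begin{equation}\label{almostmin}
P_\phi(\E)\leq P_\phi(\E')+C\Lambda u\,.
\end{equation}
Fix a smooth function $\psi\geq0$ with integral $1$, compactly supported in the open unit cube. For $1\leq i\leq n$, let $\psi_i$ be the rescaled copy of $\psi$ supported in $Q_i$, with integral $1$. Let $\psi_0$ be the difference between the copies of $\psi$ supported in $U_1$ and in $U_1+{\rm e}_1$. For $t\in\R^{n+1}$ we define
\[
\Phi_t(y)=y+\sum_{i=0}^nt_iX_i(y)\,,\qquad X_i(y)={\rm e}_1\int_{-\infty}^{y_1}\psi_i(\sigma,y_2,\dots,y_N)\,d\sigma\,.
\]
If $|t|_1$ is smaller than a dimensional constant, then $\Phi_t$ is a diffeomorphism with Jacobian $1+\sum_it_i\psi_i$. So the volume of $\Phi_t(\E')$ is that of $\E'$ plus $Tt$, where the $i$-th column of the matrix $T$ lists the integrals of $\psi_i$ over the chambers of $\E'$.

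By~(\ref{thesis}), and since $u=o(1)$, we have $\int_{F'}\psi_0=1+o(1)$. The other entries of that column form a vector $\zeta$ with $|\zeta|_1\leq2$. For $i\geq1$ we have $\int_{E_i'}\psi_i=1-o(1)$ uniformly in $i$, while the entries of the $i$-th column are non-negative with sum at most $1$. Thus, in the operator norm of $\ell^1$,
\[
T=\begin{pmatrix}1&0\\ \zeta&{\rm Id}\end{pmatrix}+o(1)\,,\qquad\text{so that}\qquad\|T^{-1}\|\leq4\,.
\]
Consequently, $\Phi_t(\E')$ has volume $w$ for some $t$ with $|t|_1\leq8u$.

By the area formula, $P_\phi(\Phi_t(\E'))-P_\phi(\E')$ is at most $C$ times the integral of $|D\Phi_t-{\rm Id}|$ over the interfaces of $\E'$. These are contained in the interfaces of $\E$ and in $\partial R$. Now, $X_0$ is supported inside the box $U_1\cup(U_1+{\rm e}_1)$ and $|DX_0|\leq C$, while $|DX_i|\leq CM^{-N}$ for $i\geq1$. By the area bounds of Step~I, the integral is at most $C\Lambda|t|_1$. Then~(\ref{almostmin}) follows from the minimality of $\E$.

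\step{III}{A density estimate for $F$.}
Let $y\in\spt F$, let $R_r$ be the open cube of side $2r$ centered at $y$, and let $u(r)=|F\cap R_r|>0$. For almost every $r<r_0$ we have $u'(r)=\H^{N-1}(F\cap\partial R_r)$ and, by~(\ref{LW}),
\[
2P_\phi(F;R_r)\geq P(F;R_r)=P(F\cap R_r)-u'(r)\geq2Nu(r)^\theta-u'(r)\,.
\]
The boundary of $F$ in $R_r$ is shared with the other $n$ chambers and with the exterior. One of these $n+1$ sets accounts for at least $P_\phi(F;R_r)/(n+1)$, and we give $F\cap R_r$ to it. The corresponding interface disappears, and the only new one is contained in $F\cap\partial R_r$. So~(\ref{almostmin}) gives
\[
\frac{P_\phi(F;R_r)}{n+1}\leq2u'(r)+C\Lambda u(r)\,.
\]
Putting the two estimates together, we have $u^\theta\leq C\Lambda u'+C\Lambda^2u$. Since $u\leq2r_0u^\theta$ and $\Lambda^2r_0\to0$, the last term can be absorbed, and $(u^{1/N})'\geq1/(C\Lambda)$ almost everywhere on $(0,r_0)$. Therefore
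\begin{equation}\label{density}
|F\cap R_{r_0}|\geq\Big(\frac{r_0}{C\Lambda}\Big)^N=\frac{\lambda^{-7/8}}{C^N}\,.
\end{equation}

\step{IV}{Conclusion.}
By~(\ref{thesis}), each of the cells $U_1,\dots,U_m$ contains a point of $\spt F$. Since $\spt F$ has fewer than $m$ components, two of these points belong to the same component, and their distance is at least $M-1$. This component then contains points at distance $0,1,\dots,M-1$ from the first one. The cubes of side $2r_0$ centered at these $M$ points are disjoint, so~(\ref{density}) gives
\[
m\geq|F|\geq\frac{M\lambda^{-7/8}}{C^N}\,.
\]
The right-hand side diverges, because $\eta<1/8$. This contradiction concludes the proof.
\end{proof}

We finally pass to manifolds, using a rescaling argument similar to the one which ends~\cite{CP}.

\proofof{Corollary~\ref{coro}}
Let $k$, $v$ and $\kappa$ be as in Theorem~\ref{main}, and let $\phi$ be a smooth, uniformly convex norm satisfying~(\ref{close}). We endow the torus $X=\R^N/\Z^N$ with the Lebesgue measure and with the constant Finsler structure given by the dual norm of $\phi$. This is a smooth, reversible manifold of fixed-norm type, and its perimeter is $P_\phi$.

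By compactness, minimal clusters exist in $X$. Let $\E_\eps$ be any of them with volume $\eps v$. By Theorem~\ref{known}, for small $\eps$ it consists of at most $k$ pieces of diameter at most a fixed multiple of $\eps^{1/N}$. So, after a translation, it is compactly contained in $(0,1)^N$, and we can regard it as a cluster in $\R^N$. Dilating its pieces and placing them side by side, we obtain a competitor for $\E_{\eps'}$ for any other small $\eps'$. Hence $\eps^{-\theta}P_\phi(\E_\eps)$ is constant for small $\eps$.

Every bounded cluster of $\R^N$ with volume $v$ fits in $X$ after a dilation by a sufficiently small factor, so its perimeter is at least this constant. Moreover, bounded clusters approach the infimum of the perimeter, as one sees by intersecting with a large cube and restoring the volumes with small cubes. Therefore $\eps^{-1/N}\E_\eps$ is a $\phi$-minimal cluster in $\R^N$ with volume $v$, and the conclusion follows from Theorem~\ref{main}.

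Since the part of Theorem~\ref{known} used here is proved in~\cite{NP} also for non-smooth norms, the same argument shows that $\phi$-minimal clusters exist in $\R^N$ for every norm and every volume.
\end{proof}

\end{document}
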